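\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[Exponents of type $B_2$ in characteristic $3$]
{A note on the exponents of Coxeter multiarrangements of type $B_2$ in characteristic three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field of characteristic $3$. We determine the exponents of the Coxeter multiarrangement $x^{m_1}y^{m_2}(x-y)^{m_3}(x+y)^{m_4}$ over $K$ for all multiplicities. The answer is a taxi-cab formula like that of C.~Han for three lines, with a second family of terms which is read off from ternary digits. This solves a problem of S.~Maehara. It also gives the minimal free resolution of every ideal $(x^a,y^b,(x-y)^c(x+y)^d)$ in $K[x,y]$, and it shows that the number of multiplicities in $[0,N]^4$ whose exponents differ by at most one grows like $N^{\log_3 41}$.
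\end{abstract}

\maketitle

\section{Introduction}

Let $S=K[x,y]$ be the polynomial ring over a field $K$ of characteristic $p\neq 2$. The linear forms
$$\ell_1=x,\qquad \ell_2=y,\qquad \ell_3=x-y,\qquad \ell_4=x+y$$
define the Coxeter arrangement of type $B_2$. A \emph{multiplicity} is a vector $m\in\NN^4$, where $0\in\NN$, and we write $|m|=m_1+\dots+m_4$. The module
$$D(m):=\{\theta=f\partial_x+g\partial_y:\ f,g\in S,\ \ \ell_i^{m_i}\mid\theta(\ell_i)\text{ for }i=1,\dots,4\}$$
is graded by the degree of the coefficients $f,g$. By Ziegler \cite{ziegler} it is free of rank two, and the degrees $d_1\leq d_2$ of a homogeneous basis satisfy $d_1+d_2=|m|$. These degrees are the \emph{exponents} of $m$. To know them is the same as to know the \emph{gap}
$$\Delta(m):=d_2-d_1=|m|-2d_1 .$$
The same definitions apply to any finite set of linear forms. The exponents in rank two are the input of Yoshinaga's criterion for the freeness of line arrangements \cite{yoshinaga}.

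For three lines, that is for type $A_2$, all exponents are known. In characteristic zero they were found by Wakamiko \cite{wakamiko}. In characteristic $p$ the gap is the syzygy gap of $(x^a,y^b,(x+y)^c)$, which Han \cite{han} expressed through taxi-cab distances to the points $p^su$, where $u$ is an integer vector with odd coordinate sum. For type $B_2$ the exponents are known for special families of multiplicities, mostly in characteristic zero; see \cite{terao}, \cite{fwy}, \cite{maeharanumata} and \cite{maehara}. There are also structural results for any number of lines. Abe and Numata \cite{abenumata} described the shape of the function $\Delta$ around its local maxima, and Abe \cite{abe} bounded the height of these maxima in characteristic zero. For syzygy gaps in characteristic $p$, results of this kind are due to Monsky \cite{monsky} and Teixeira \cite{teixeira}, and the theory of $p$-fractals \cite{monskyteixeira} shows that over a finite field such functions obey some finite system of recursions. What these results leave open is the position of the maxima. Maehara asks in \cite[Problem 4.3]{maehara} whether the exponents of type $B_2$ can be classified completely for some $p\geq3$, although no classification is available for $p=0$.

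In this note we give such a classification for $p=3$. Let $\td(m,m'):=\sum_i|m_i-m_i'|$ be the taxi-cab distance, and let $L_{\odd}$ be the set of all $u\in\NN^4$ with $|u|$ odd. We prove in Theorem \ref{maintheorem} that
$$\Delta(m)=\max_{s\geq0}\,\bigl\{\,0,\ \ 3^s-\td(m,3^sL_{\odd}),\ \ 2\cdot3^s-\td(m,3^sP)\,\bigr\}$$
for all $m\in\NN^4$, where the set $P\subset\NN^4$ is given by an explicit rule on ternary digits (Definition \ref{digitrule}). Since the $\ell_i$ represent all linear forms over $\FF_3$, this covers every multiarrangement of rank two defined over $\FF_3$.

The reduction to maxima of height $1$ and $2$ by Frobenius descent and a Wronskian follows Monsky's proof of Han's theorem \cite{monsky}. The new point is the determination of the maxima of height $2$. It rests on a pigeonhole argument in $\PP^1(\FF_3)$, which produces a vertex with $\Delta\geq2$ in every unit cube of multiplicities.

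\section{A formula for the exponents of type $B_2$ in characteristic three}

From now on $K$ has characteristic $3$. Each graded piece of $D(m)$ is cut out by linear equations over $\FF_3$, so we may and do assume that $K=\FF_3$. We denote the standard basis of $\RR^4$ by $e_1,\dots,e_4$, and products of vectors are taken entry by entry. Note that $\Delta(m)\equiv|m| \bmod 2$.

We call a nonzero homogeneous derivation $\theta=f\partial_x+g\partial_y$ \emph{primitive} if $f$ and $g$ are coprime. Let $\mu_i=\mu_i(\theta)\in\NN\cup\{\infty\}$ be the order to which $\ell_i$ divides $\theta(\ell_i)$. We put
$$\theta_m:=\theta\cdot\prod_{i=1}^4\ell_i^{\max(m_i-\mu_i,0)},\qquad
\Delta_\theta(m):=|m|-2\deg\theta-2\sum_{i=1}^4\max(m_i-\mu_i,0).$$
Thus $\theta_m$ generates $S\theta\cap D(m)$, and $\Delta_\theta(m)=|m|-2\deg\theta_m$. The function $\Delta_\theta$ is defined for all $m\in[0,\infty)^4$. It is piecewise affine with partial derivatives $\pm1$. If $\deg\theta>0$, then all $\mu_i$ are finite and
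\begin{equation}\label{pyramid}
\Delta_\theta(m)=h(\theta)-\td(m,\mu(\theta)),\quad\text{where } h(\theta):=|\mu(\theta)|-2\deg\theta .
\end{equation}
For a power $q$ of $3$ the derivation $\theta^{[q]}:=f^q\partial_x+g^q\partial_y$ is again primitive, and $\theta^{[q]}(\ell_i)=\theta(\ell_i)^q$. Therefore
\begin{equation}\label{frobenius}
\Delta_{\theta^{[q]}}(qm)=q\,\Delta_\theta(m).
\end{equation}

The first two lemmas are known in substance; compare \cite{abenumata}, \cite{monsky} and \cite{teixeira}. We include the short proofs.

\begin{lemma}\label{basiclemma}
Let $m,m'\in\NN^4$ and let $q$ be a power of $3$. Then the following hold.
\begin{enumerate}
\item $\Delta(m)$ is the maximum of $\Delta_\theta(m)$ over all primitive $\theta$.
\item If $\theta,\theta'$ are primitive and not proportional, then $\Delta_\theta(m)+\Delta_{\theta'}(m)\leq0$.
\item We have $\Delta_\theta(m)\leq\Delta(m)\leq|\Delta_\theta(m)|$ for every primitive $\theta$. In particular, $\Delta(m)=\Delta_\theta(m)$ whenever $\Delta_\theta(m)\geq0$.
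\item We have $\Delta(qm)=q\Delta(m)$ and $|\Delta(m)-\Delta(m')|\leq\td(m,m')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every nonzero homogeneous element of $D(m)$ is a multiple of some $\theta_m$, which gives (1). In (2), the determinant of the coefficients of $\theta_m$ and $\theta'_m$ is nonzero. Taking $\ell_i$ as a coordinate, we see that it is divisible by $\ell_i^{m_i}$. Hence $\deg\theta_m+\deg\theta'_m\geq|m|$, as claimed. Part (3) follows from (1) and (2). The first assertion of (4) follows from (1), (3) and \eqref{frobenius}. The second one holds for every $\Delta_\theta$, and therefore for $\Delta$.
\end{proof}

\begin{lemma}\label{wronskianlemma}
Let $\theta=f\partial_x+g\partial_y$ be primitive of positive degree, and suppose that $f$ and $g$ are not both cubes. Then $h(\theta)\leq2$. If equality holds, then no $\mu_i(\theta)$ is divisible by $3$.
\end{lemma}

\begin{proof}
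The form $\omega=g\,df-f\,dg$ is nonzero. Otherwise coprimality would give $df=dg=0$, and $f,g$ would be cubes. By Euler's identity we have $\omega=W\cdot(y\,dx-x\,dy)$ with a homogeneous polynomial $W$ of degree $2\deg\theta-2$. An invertible linear substitution of the pair $(f,g)$ changes $\omega$ only by a nonzero constant, so we can compute $\omega$ from a pair whose first member is $\theta(\ell_i)$. This shows that $W$ is divisible by $\ell_i^{\mu_i}$ if $3\mid\mu_i$, and by $\ell_i^{\mu_i-1}$ otherwise. If $k$ of the numbers $\mu_i$ are prime to $3$, we obtain $|\mu|-k\leq2\deg\theta-2$, that is, $h(\theta)\leq k-2$.
\end{proof}

A \emph{cell} is a cube $C=a+[0,1]^4$ with $a\in\NN^4$. Every function $\Delta_\theta$ is affine on every cell. A lattice point $w$ is called \emph{even} if $|w|$ is even. If $w$ is a vertex of $C$, then the opposite vertex is $w+\eps$ with $\eps\in\{\pm1\}^4$, and $C=w+\eps\,[0,1]^4$. The next lemma uses that $\PP^1(\FF_3)$ has only four points.

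\begin{lemma}\label{pigeonholelemma}
Every cell has a vertex with $\Delta\geq2$.
\end{lemma}

\begin{proof}
Suppose that $\Delta\leq1$ at all vertices of the cell. Let $w$ be an even vertex, with opposite vertex $w+\eps$. Then $\Delta(w)=0$. So the component $V$ of $D(w)$ of degree $d:=|w|/2$ has dimension two, and every basis of $V$ is a basis of $D(w)$.

For each $i$ we choose a primitive $\theta^i$ with $\Delta_{\theta^i}(w+\eps_ie_i)=1$. Then $\Delta_{\theta^i}(w)=0$, so that $\vartheta_i:=\theta^i_w$ lies in $V$. If $\vartheta_i$ and $\vartheta_j$ were proportional for some $i\neq j$, then $\Delta_{\theta^i}=\Delta_{\theta^j}$ would take the value $2$ at $w+\eps_ie_i+\eps_je_j$. Hence the $\vartheta_i$ represent the four points of $\PP(V)$.

Let $(a_i,b_i)\in\FF_3^2$ be a nontrivial zero of $\ell_i$. The group $\operatorname{PGL}_2(\FF_3)$ induces all permutations of $\PP^1(\FF_3)$. So there is a basis $\eta_1,\eta_2$ of $V$ such that $\vartheta_i$ is proportional to $a_i\eta_1+b_i\eta_2$ for all $i$. The derivation $\eta:=x\eta_1+y\eta_2\in D(w)$ is nonzero, and
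$$\eta\in S\vartheta_i+\ell_iD(w)\quad\text{for }i=1,\dots,4.$$
If $\eps_i=1$, then $\theta^i_{w+e_i}$ has degree $d$ and thus equals $\vartheta_i$. In this case $\ell_i^{w_i+1}$ divides $\eta(\ell_i)$. If $\eps_i=-1$, then $\theta^i_{w-e_i}$ has degree $d-1$ and $\vartheta_i=\ell_i\theta^i_{w-e_i}$. In this case $\ell_i$ divides $\eta$.

Let $k$ be the number of indices with $\eps_i=-1$. Dividing $\eta$ by the corresponding forms $\ell_i$, we get a nonzero element of $D(w+\eps)$ of degree $d+1-k$. Since $|w+\eps|=2d+4-2k$, this yields $\Delta(w+\eps)\geq2$, a contradiction.
\end{proof}

We call a cell \emph{split} if there is a primitive $\theta$ with $\Delta=|\Delta_\theta|$ at all of its vertices. We call it \emph{marked} if $\Delta(u)=2$ at one vertex $u$ and $\Delta\leq1$ at all other vertices. In this case $u$ is the \emph{mark}, and the vector $\eps$ from $u$ to the opposite vertex is the \emph{direction} of the cell. By Lemma \ref{basiclemma}(4), a cell is marked if and only if $\Delta$ is positive at exactly one of its eight even vertices.

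\begin{lemma}\label{dichotomylemma}
Let $C$ be a cell.
\begin{enumerate}
\item The cell $C$ is either split or marked, and not both.
\item If $\Delta=|\Delta_\theta|$ at the vertices of $C$, then $\Delta=|\Delta_{\theta^{[q]}}|$ at all lattice points of $qC$, for every power $q$ of $3$. In particular, all cells in $qC$ are then split.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $h\geq2$ be the largest value of $\Delta$ at a vertex. Choose a vertex $u$ and a primitive $\theta$ with $\Delta_\theta(u)=h$. The maximum of $\Delta_\theta$ on $C$ is attained at $u$, so $\Delta_\theta=h-\td(\,\cdot\,,u)$ on $C$. By Lemma \ref{basiclemma}(3) and parity, we have $\Delta=|\Delta_\theta|$ at every vertex with $\Delta_\theta\geq-1$. This covers all vertices except the one opposite to $u$ in the case $h=2$, and there $\Delta$ is $2$ or $0$. Accordingly $C$ is split or marked. In a split cell, the values of $\Delta_\theta$ at a suitable pair of opposite vertices differ by $4$, so the values of $\Delta$ there add up to at least $4$. This cannot happen in a marked cell.

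(2) If $\Delta_\theta\geq0$ on $C$, the claim follows from \eqref{frobenius} and Lemma \ref{basiclemma}(3). Otherwise let $z$ be the vertex where $\Delta_\theta$ is smallest, and choose a primitive $\theta'$ with $\Delta_{\theta'}(z)=\Delta(z)=-\Delta_\theta(z)>0$. Along each edge leaving $z$ the function $\Delta_\theta$ increases by $1$, so $\Delta_{\theta'}$ decreases by $1$ according to Lemma \ref{basiclemma}(2). Hence $\Delta_{\theta'}=-\Delta_\theta$ on $C$. Now we apply Lemma \ref{basiclemma}(3) to $\theta^{[q]}$ and to $(\theta')^{[q]}$.
\end{proof}

It turns out that $\Delta$ looks the same on $3C$ for all marked cells $C$.

\begin{lemma}\label{triplinglemma}
Let $C$ be a marked cell with mark $u$ and direction $\eps$. For $v\in\{0,1,2,3\}^4$ put $\Delta[v]:=\Delta(3u+\eps v)$.
\begin{enumerate}
\item If $|v|\leq6$, then $\Delta[v]=6-|v|$.
\item If $|v|>6$ is even, then $\Delta[v]=2$ if $v$ is a permutation of
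$$(2,2,2,2),\quad(3,3,2,0)\quad\text{or}\quad(3,3,3,1),$$
and $\Delta[v]=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a primitive $\theta$ with $\Delta_\theta=2-\td(\,\cdot\,,u)$ on $C$. Lemma \ref{basiclemma}(3), applied to $\theta^{[3]}$, gives (1).

Next consider the vertex $z=u+\eps\,(1,1,1,0)$. We have $\Delta(z)=1$, and $\Delta$ vanishes at the four adjacent vertices of $C$. So there is a primitive $\theta'$ with $\Delta_{\theta'}=1-\td(\,\cdot\,,z)$ on $C$. As before we conclude that
$$\Delta[v]=3-\td\bigl(v,(3,3,3,0)\bigr)$$
whenever the right hand side is nonnegative. The same holds for all permutations of $(3,3,3,0)$. Up to order, the even points $v$ with $|v|>6$ are the following:
\begin{itemize}
\item $(3,3,2,0)$ and $(3,3,3,1)$, at distance $1$ from $(3,3,3,0)$;
\item $(3,3,1,1)$, $(3,2,2,1)$, $(3,3,2,2)$ and $(3,3,3,3)$, at distance $3$;
\item $(2,2,2,2)$.
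\end{itemize}
So only the last point is left. We have just seen that $\Delta$ vanishes at the other seven even vertices of the cell $3u+\eps\,[2,3]^4$. Hence $\Delta=1$ at its odd vertices, and $\Delta[(2,2,2,2)]\leq2$. Lemma \ref{pigeonholelemma} forces equality.
\end{proof}

\begin{definition}\label{digitrule}
Let $a\in\NN^4$. Write $a=\sum_j 3^jc^{(j)}$ with digit vectors $c^{(j)}\in\{0,1,2\}^4$. Start with the sign vector $\eps=(-1,-1,-1,-1)$ and read the digit vectors, beginning with the most significant one. On reading $c$, form the vector $b$ with
$$b_i=c_i\ \text{ if }\eps_i=1,\qquad b_i=2-c_i\ \text{ if }\eps_i=-1,$$
and update $\eps$ according to the following table.
\begin{center}
\begin{tabular}{l|l}
$b$, up to order & signs $\eps_i$ to be changed\\ \hline
$(2,2,2,2)$, $(2,2,0,0)$, $(2,1,1,0)$ & none\\
$(2,2,1,1)$, $(2,1,1,1)$ & those with $b_i=1$\\
$(2,2,1,0)$ & those with $b_i\neq0$
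\end{tabular}
\end{center}
We call $a$ \emph{admissible} if at every step $b$ occurs in the table, and we then denote the final sign vector by $\eps(a)$. Leading zero digit vectors have no effect. For admissible $a$ we define $\pi(a)\in\NN^4$ by
$$\pi(a)_i=3a_i+2\ \text{ if }\eps(a)_i=1,\qquad \pi(a)_i=3a_i+1\ \text{ if }\eps(a)_i=-1,$$
and we put $P:=\{\pi(a): a\text{ admissible}\}$.
\end{definition}

\begin{lemma}\label{digitlemma}
The cell $a+[0,1]^4$ is marked if and only if $a$ is admissible. In this case its direction is $\eps(a)$, and $\pi(a)=3u+2\eps(a)$, where $u$ is the mark.
\end{lemma}

\begin{proof}
We use induction on the number of digits. The Euler derivation $x\partial_x+y\partial_y$ has $\mu=(1,1,1,1)$ and $h=2$, and $\Delta(0)=0$. So $[0,1]^4$ is marked with direction $(-1,-1,-1,-1)$. This is the case $a=0$.

Suppose that the claim holds for $C=a+[0,1]^4$, and let $C'=3a+c+[0,1]^4\subset 3C$ with $c\in\{0,1,2\}^4$. If $C$ is split, then so is $C'$ by Lemma \ref{dichotomylemma}, and neither $a$ nor $3a+c$ is admissible. So let $C$ be marked, with mark $u$ and direction $\eps$. Then $u_i=a_i$ if $\eps_i=1$ and $u_i=a_i+1$ if $\eps_i=-1$. This gives the formula for $\pi(a)$. It also shows that $C'$ is the cube $b+[0,1]^4$ in the coordinates $v$ of Lemma \ref{triplinglemma}, with $b$ as in Definition \ref{digitrule}.

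We list the even vertices $v$ of this cube with $\Delta[v]>0$. If $|b|\leq3$, there are at least four of them. For the other $b$, up to order, Lemma \ref{triplinglemma} gives the following.
\begin{center}
\begin{tabular}{c|l}
$b$ & even vertices with $\Delta[v]>0$\\ \hline
$(1,1,1,1)$ & $(1,1,1,1)$, $(2,2,2,2)$\\
$(2,1,1,0)$ & $(2,1,1,0)$\\
$(2,2,0,0)$ & $(2,2,0,0)$\\
$(2,1,1,1)$ & $(2,2,2,2)$\\
$(2,2,1,0)$ & $(3,3,2,0)$\\
$(2,2,1,1)$ & $(2,2,2,2)$\\
$(2,2,2,0)$ & $(3,3,2,0)$, $(3,2,3,0)$, $(2,3,3,0)$, $(3,3,3,1)$\\
$(2,2,2,1)$ & $(2,2,2,2)$, $(3,3,3,1)$\\
$(2,2,2,2)$ & $(2,2,2,2)$
\end{tabular}
\end{center}
Hence $C'$ is marked exactly for the six types of Definition \ref{digitrule}. If $v$ is its mark, then the $i$th entry of its direction is $\eps_i$ if $v_i=b_i$, and $-\eps_i$ if $v_i=b_i+1$. This is the rule for changing signs.
\end{proof}

We can now state the answer to \cite[Problem 4.3]{maehara}.

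\begin{theorem}\label{maintheorem}
Let $K$ be a field of characteristic $3$ and let $m\in\NN^4$. The exponents of the multiarrangement $x^{m_1}y^{m_2}(x-y)^{m_3}(x+y)^{m_4}$ are $(|m|\pm\Delta(m))/2$, where $\Delta(m)$ is the maximum of $0$ and the numbers
\begin{align}
3^s-\td(m,3^su),&\qquad s\in\NN,\ u\in L_{\odd},\label{oddterms}\\
2\cdot3^s-\td(m,3^su),&\qquad s\in\NN,\ u\in P.\label{peakterms}
\end{align}
Moreover, if one of the numbers \eqref{peakterms} is nonnegative, then it equals $\Delta(m)$.
\end{theorem}

\begin{proof}
We have $\Delta(u)\geq1$ for $u\in L_{\odd}$ by parity, and $\Delta(u)=2$ for $u\in P$ by Lemmas \ref{triplinglemma} and \ref{digitlemma}. Lemma \ref{basiclemma}(4) gives $\Delta(m)\geq3^s\Delta(u)-\td(m,3^su)$. So $\Delta(m)$ is at least the stated maximum.

For the converse we may assume that $\Delta(m)>0$. Choose a primitive $\theta$ with $\Delta_\theta(m)=\Delta(m)$. There are two cases.

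\smallskip

\noindent\textbf{Case 1:} Let $\deg\theta=0$. Then $\theta(\ell_i)=0$ for exactly one $i$, and $\Delta_\theta(m)=2m_i-|m|$. This is the number \eqref{oddterms} for $u=e_i$ and any $s$ with $3^s\geq m_i$.

\smallskip

\noindent\textbf{Case 2:} Let $\deg\theta>0$. Write $\theta=\eta^{[3^s]}$ with $s$ maximal, and put $\mu:=\mu(\eta)$. By \eqref{pyramid} and \eqref{frobenius},
$$0<\Delta(m)=3^sh(\eta)-\td(m,3^s\mu),$$
and Lemma \ref{wronskianlemma} shows that $h(\eta)\in\{1,2\}$. If $h(\eta)=1$, then $\mu\in L_{\odd}$ and we are done. So let $h(\eta)=2$. We have to show that $\mu\in P$.

By Lemma \ref{basiclemma}(3) we have $\Delta(\mu)=2$ and $\Delta(\mu\pm e_i)=1$ for all $i$. By Lemma \ref{wronskianlemma} the point $\mu$ lies in the interior of $3C$ for some cell $C$. If $C$ were split, then $\Delta$ would agree with a convex function on the lattice points of $3C$, by Lemma \ref{dichotomylemma}(2). This contradicts the values $1,2,1$ at $\mu-e_1,\mu,\mu+e_1$. So $C$ is marked. In the coordinates of Lemma \ref{triplinglemma}, the interior lattice points of $3C$ with $\Delta=2$ are $(1,1,1,1)$ and $(2,2,2,2)$. The first one has a neighbour with $\Delta=3$. Hence $\mu$ is the second one, and $\mu\in P$ by Lemma \ref{digitlemma}.

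\smallskip

Finally let $u\in P$, so that $u$ is the point $(2,2,2,2)$ in the coordinates of Lemma \ref{triplinglemma}. Each of its eight neighbours is adjacent to a permutation of $(3,3,2,2)$ or $(2,2,1,1)$, where $\Delta$ vanishes. Thus $\Delta(u\pm e_i)=1$ for all $i$. A primitive $\eta$ with $\Delta_\eta(u)=2$ therefore has $\mu(\eta)=u$ and $h(\eta)=2$. So the number \eqref{peakterms} equals $\Delta_{\eta^{[3^s]}}(m)$, and the last assertion follows from Lemma \ref{basiclemma}(3).
\end{proof}

The formula is easy to evaluate. For given $s$, only the points $u$ at distance less than $2$ from $m/3^s$ can give a positive term. If $3^s>|m|$, only the points $u=e_i$ can do so, and they give $2m_i-|m|$ independently of $s$.

Our first application extends Han's computation of syzygy gaps to four linear forms in characteristic $3$.

\begin{corollary}\label{syzygycorollary}
Let $K$ be a field of characteristic $3$, let $a,b,c,d\in\NN$, and let $q\geq a,b,c,d$ be a power of $3$. Then the syzygy module of $x^a,\ y^b,\ (x-y)^c(x+y)^d$ is free with generators in the degrees
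$$\tfrac12\bigl(a+b+c+d\pm\Delta(q-a,q-b,c,d)\bigr).$$
\end{corollary}

\begin{proof}
The module $D(q-a,q-b,c,d)$ consists of the derivations $x^{q-a}F\partial_x+y^{q-b}G\partial_y$ with
$$x^{q-a}F\equiv y^{q-b}G \bmod (x-y)^c,\qquad x^{q-a}F\equiv-y^{q-b}G\bmod(x+y)^d .$$
We have $y^q\equiv x^q$ modulo $(x-y)^c$ and $-y^q\equiv x^q$ modulo $(x+y)^d$, and $x,y$ are coprime to both moduli. After multiplying by $x^ay^b$ and cancelling $x^q$, the two conditions become
$$y^bF\equiv x^aG\bmod(x-y)^c(x+y)^d .$$
So $D(q-a,q-b,c,d)$ is isomorphic to the syzygy module, and the isomorphism raises degrees by $a+b-q$.
\end{proof}

Next we count the multiplicities whose exponents are as close to each other as parity allows.

\begin{corollary}\label{countingcorollary}
Let $K$ be a field of characteristic $3$, and let $N_k$ be the number of $m\in\NN^4\cap[0,3^k]^4$ with $\Delta(m)\leq1$. Then
$$\tfrac{15}{16}\cdot41^k\leq N_k\leq85\cdot41^k .$$
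\end{corollary}

\begin{proof}
The table in Definition \ref{digitrule} contains $1+6+12+6+4+12=41$ of the $81$ vectors $b$. Hence $[0,3^k]^4$ contains exactly $41^k$ marked cells. Each of them has $15$ vertices with $\Delta\leq1$, and a lattice point lies in at most $16$ cells. This gives the lower bound.

Every other cell in $[0,3^k]^4$ lies in a cube $3^jC$ with $0\leq j<k$, where $C$ is one of the $40\cdot41^{k-j-1}$ split cells in $[0,3^{k-j}]^4$ which are contained in the triple of a marked cell. By Lemma \ref{dichotomylemma}(2), a line parallel to $e_1$ contains at most three lattice points of $3^jC$ with $\Delta\leq1$. So $3^jC$ contains at most $3(3^j+1)^3\leq24\cdot27^j$ such points, and
$$N_k\leq15\cdot41^k+\sum_{j=0}^{k-1}40\cdot41^{k-j-1}\cdot24\cdot27^j\leq\Bigl(15+\frac{960}{14}\Bigr)41^k\leq85\cdot41^k.\qedhere$$
\end{proof}

\begin{remark}
The proof of Lemma \ref{pigeonholelemma} needs that any two ordered quadruples of distinct rational points of the projective line are projectively equivalent. This is false over $\FF_p$ for $p\geq5$. We do not obtain a classification for these characteristics, nor for characteristic zero.
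\end{remark}

\begin{example}
The admissible vectors with one digit yield the $41$ points of $P$ with entries less than $9$. They are the permutations of
$$(1,1,1,1),\quad(5,5,1,1),\quad(5,5,5,1),\quad(7,7,1,1),\quad(7,4,4,1),\quad(7,5,2,2).$$
The first of them already governs the constant multiplicities. If $q\leq n\leq3q$ for a power $q$ of $3$, then the numbers \eqref{peakterms} for $m=(n,n,n,n)$, $u=(1,1,1,1)$ and $3^s=q,\,3q$ are $6q-4n$ and $4n-6q$. One of them is nonnegative, so the exponents are $3q$ and $4n-3q$.
\end{example}

\begin{example}
Let $a=(7,5,1,0)$, with digit vectors $(2,1,0,0)$ and $(1,2,1,0)$. The first one gives $b=(0,1,2,2)$ and changes the sign vector to $(-1,1,1,1)$. The second one gives $b=(1,2,1,0)$ and changes nothing. So $a$ is admissible, and $\pi(a)=(22,17,5,2)$ has the exponents $22$ and $24$. Indeed,
$$x^{22}\partial_x+y^{17}\bigl(x^4y+(x-y)^5\bigr)\partial_y\in D(22,17,5,2).$$
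The multiplicity $m=(65,52,14,7)$ has distance $4$ from $3\pi(a)=(66,51,15,6)$. Hence $\Delta(m)=6-4=2$, and its exponents are $68$ and $70$.
\end{example}

\end{document}
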